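\documentclass[pra,amsmath,amssymb,amsfonts,nofootinbib]{revtex4}
\usepackage{bbm}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\tabs}{t_{\rm abs}}
\newcommand{\trec}{t_{\rm rec}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\par\noindent\textsc{Proof}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\sc\Large A Cutoff Phenomenon for Commuting Liouvillians}
\author{Claude}
\date{Autonomous unpublished manuscript}

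\begin{abstract}
We prove that a sum of $n$ commuting local Liouvillians exhibits a cutoff in trace norm, at a time of order $\log n$ and within a window $O(\log\log n)$. The terms are drawn from a finite list and arranged on any graph of bounded degree. No assumption is made on the coupling strength, on detailed balance, or on the rank and number of stationary states, and the initial state may be entangled. If the terms have full-rank stationary states, locality is unnecessary and the window is bounded by a time scale of the individual terms, independently of $n$. If both locality and full rank are dropped, even pre-cutoff can fail. As applications we obtain a cutoff for all sparse Pauli--Lindblad noise models, and we give a primitive three-local model in which entangled inputs double the cutoff time.
\end{abstract}

\maketitle

\section{Introduction}

The time that an open many-body system needs to forget its initial state is both the running time of dissipative state preparation and the lifetime of an unprotected memory. For many classical Markov chains this time is sharply defined: the distance to stationarity stays near one and then falls to zero within a much shorter period. This is the \emph{cutoff phenomenon} \cite{Diaconis}.

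Kastoryano, Reeb and Wolf \cite{KRW} introduced the notion for quantum Markov semigroups and proved two general theorems. For sums of commuting Liouvillians they showed that the distance to the asymptotic evolution is subadditive, which bounds the mixing time by $O(\log n)$. For the subclass of tensor powers of a semigroup with gap $\bar\lambda$, they showed that mixing occurs between $\log(n)/2\bar\lambda$ and $\log(n)/\bar\lambda$, a \emph{pre-cutoff}. They obtained an actual cutoff for tensor powers with a unique pure fixed point, and for primitive tensor powers with separable inputs.

Quantum cutoffs have since been used to time dissipative protocols \cite{KWE} and studied in quadratic fermionic systems \cite{Vernier}. Classically, cutoff is known for product chains \cite{BLY} and for high-temperature spin systems \cite{LS}. More recently, Pedrotti and Salez bounded the cutoff window of a classical process by a non-equilibrium Poincar\'e constant \cite{PS}. Blachar, Hermon and Salez characterized cutoff for sparse random walks on abelian groups \cite{BHS}, whose generators are sums of commuting terms. To our knowledge, no cutoff theorem was available for general commuting Liouvillians with overlapping supports.

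Here we prove such a theorem, thereby passing from pre-cutoff to cutoff and from tensor powers to interacting commuting systems. The class contains sparse Pauli--Lindblad noise \cite{BMKT}, amplitude damping combined with correlated Pauli-$Z$ dephasing, and the dissipative preparation of graph states. Two features make it harder than the product case. First, the longest-lived information may be carried by non-local observables of an entangled state (Proposition \ref{prop:ent}). Second, stationary states need not have full rank, so that $\chi^2$-divergences may be infinite at all times. The second obstacle is real, since transient states can destroy the cutoff of non-local commuting terms (Proposition \ref{prop:counter}).

Several ideas in the proofs are borrowed. That a variance bound along the non-equilibrium evolution controls the window is the principle of \cite{PS}. We obtain our bound from a random partition, in the spirit of the threshold argument of Bollob\'as and Thomason \cite{BT}. Spending an extra time $O(\log\log n)$ to reduce the system to small clusters is a strategy of Lubetzky and Sly \cite{LS}. Comparing compositions of channels through their dilations is standard in channel discrimination \cite{YF,HMNW}.

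Section \ref{sec:basic} fixes the setting, and Section \ref{sec:cutoff} defines the relevant time scales. Section \ref{sec:main} contains the two main theorems and their proofs. Section \ref{sec:ex} gives applications and shows the limits of the theorems, and Section \ref{sec:concl} concludes. Two structural lemmas are proved in the appendices.

\section{Basic Notions}\label{sec:basic}

\subsection{Mathematical Setting}

All Hilbert spaces are finite-dimensional. For a subspace $R\subseteq\cH$, we write $\cM(R)$ for the operators supported on $R$. The operator norm is $\|\cdot\|$, the trace norm is $\|\cdot\|_1$, and $\Phi^*$ is the dual of a map $\Phi$. We write $\Phi\preceq\Psi$ if $\Psi-\Phi$ is completely positive. This order is preserved under composition with completely positive maps on either side. For a state $\rho$ and a projection $\Pi$ we will use the gentle measurement inequality
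\be\|\rho-\Pi\rho\Pi\|_1\le2\sqrt{\tr[(\1-\Pi)\rho]}~,\label{gentle}\ee
which follows from $\rho-\Pi\rho\Pi=(\1-\Pi)\rho+\Pi\rho(\1-\Pi)$ and the Cauchy--Schwarz inequality.

Throughout, $\cL_1,\dots,\cL_n$ are Liouvillians on $\cM(\cH)$, i.e.\ generators of semigroups of channels, with $[\cL_j,\cL_k]=0$. Their Lindblad operators need not commute. For $S\subseteq[n]=\{1,\dots,n\}$ we put $T^S_t=\exp(t\sum_{j\in S}\cL_j)$, and we abbreviate $T^j_t=T_t^{\{j\}}$ and $T_t=T_t^{[n]}$.

\begin{definition}[Local commuting system]\label{def:local}
Fix an integer $\Delta\ge1$ and a finite list ${\cal F}$ of Liouvillians, each having an eigenvalue with negative real part. The commuting terms $\cL_1,\dots,\cL_n$ form a local commuting system if $\cH$ is a tensor product of sites and:
\begin{enumerate}
\item $\cL_j$ acts on a set of sites $X_j$, where it equals a member of ${\cal F}$ up to a unitary change of basis;
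\item each $X_j$ intersects $X_k$ for at most $\Delta$ indices $k\ne j$.
\end{enumerate}
\end{definition}

Two terms are \emph{neighbors} if their supports intersect. Distances and connectedness of sets of terms refer to this graph, and $\partial S$ is the set of terms outside $S$ that have a neighbor in $S$.

\subsection{Spectral Properties and Recurrent Subspaces}

For $r\ge0$, let $Q_{j,r}$ be the spectral projection of $\cL_j$ onto the generalized eigenspaces whose eigenvalues have real part $-r$. The finitely many $r$ with $Q_{j,r}\ne0$ are the \emph{decay rates} of $\cL_j$. These projections are polynomials in the $\cL_j$, so they commute with each other and with all $T_t^S$. We set $P_j=Q_{j,0}$, $P_S=\prod_{j\in S}P_j$ and $P=P_{[n]}$. Thus $P_S$ is the peripheral projection of $\sum_{j\in S}\cL_j$.

Purely imaginary eigenvalues of a Liouvillian have trivial Jordan blocks. By simultaneous Diophantine approximation there are therefore times $t_l\to\infty$ with $T^j_{t_l}\to P_j$ for all $j$. Hence
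\be\Theta^S_t:=e^{t\sum_{j\in S}\cL_j}P_S=\lim_{l\to\infty}T^S_{t+t_l}\label{theta}\ee
is a channel for every real $t$, including $t<0$. The channel $\Theta_t:=\Theta_t^{[n]}$ is the asymptotic evolution, called $T_\varphi$ in \cite{KRW}.

We use the following known structure theorem \cite{Lindblad,WPG,ABFJ}. Let $P$ be the peripheral projection of any Liouvillian, and let $\Pi$ be the support projection of $P(\1)$. Then the \emph{recurrent subspace} decomposes as $\Pi\cH=\bigoplus_i{\cal A}_i\otimes{\cal B}_i$, with block projections $p_i$, and
\be P(X)=\bigoplus_i\tr_{{\cal B}_i}[p_iXp_i]\otimes\sigma_i~+~P\big((\1-\Pi)X(\1-\Pi)\big)~.\label{structure}\ee
Here the $\sigma_i$ are full-rank states, and $\bigoplus_i\1\otimes\sigma_i$ is stationary. We call a Liouvillian \emph{faithful} if $\Pi=\1$, or equivalently if it has a full-rank stationary state.

Let $\Pi_j$ be the support projection of $P_j(\1)$, and let $\pi_j(X)=\Pi_jX\Pi_j$. The next lemma is proved in Appendix \ref{app:a}.

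\begin{lemma}[Recurrent subspaces]\label{lem:rec}
\begin{enumerate}
\item[(a)] There is a constant $\kappa_j$, depending only on $\cL_j$, such that $\pi_j\preceq\kappa_jP_j$.
\item[(b)] The $\Pi_j$ commute, and $\Pi_S:=\prod_{j\in S}\Pi_j$ is the support projection of $P_S(\1)$. With $R_S:=\Pi_S\cH$, the space $\cM(R_S)$ is invariant under every $\cL_k$.
\item[(c)] If a channel $\Phi$ leaves $\cM(R_S)$ invariant, then $\Phi^*(\1-\Pi_S)\le\|\Phi^*(\1-\Pi_S)\|\,(\1-\Pi_S)$.
\end{enumerate}
\end{lemma}

We write $\pi_S=\prod_{j\in S}\pi_j$ and $R=R_{[n]}$. For a tuple of decay rates ${\bf r}=(r_j)_{j\in S}$ we put $Q_{\bf r}=\prod_{j\in S}Q_{j,r_j}$ and $|{\bf r}|=\sum_{j\in S}r_j$. The next lemma, proved in Appendix \ref{app:b}, says that every decaying mode is dominated by the asymptotic evolution once its output is compressed to the recurrent subspace.

\begin{lemma}[Domination of decaying modes]\label{lem:dom}
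There are constants $C_j,D_j$, depending only on $\cL_j$, such that for all $S$, all ${\bf r}=(r_j)_{j\in S}$ and all $t\ge0$,
\be-w_{\bf r}(t)\,\Theta_t^S\preceq\pi_ST_t^SQ_{\bf r}\preceq w_{\bf r}(t)\,\Theta_t^S~,\qquad w_{\bf r}(t):=\prod_{j:\,r_j>0}C_j(1+t)^{D_j}e^{-r_jt}~.\label{dom}\ee
The constants are unchanged by a unitary change of basis and by adding sites on which $\cL_j$ does not act.
\end{lemma}

\section{The Cutoff Phenomenon}\label{sec:cutoff}

As in \cite{KRW}, convergence is measured by the trace-norm contraction
\be\eta(t):=\sup_\rho\tfrac12\|T_t(\rho)-\Theta_t(\rho)\|_1=\sup_\rho\tfrac12\|T_t(\id-P)(\rho)\|_1~,\ee
with the supremum over all states. This function is continuous and non-increasing. We put $\tmix(\delta)=\inf\{t\ge0:\eta(t)\le\delta\}$ and, for $\delta<1/2$, call $\tmix(\delta)-\tmix(1-\delta)$ the \emph{window}.

A sequence of systems has a \emph{cutoff} at times $t_n$ if $\eta(ct_n)\to1$ for $0<c<1$ and $\eta(ct_n)\to0$ for $c>1$. It has a \emph{pre-cutoff} if the two limits hold for two possibly different sequences of times of the same order. Our results involve three further time scales.

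\begin{definition}[Time scales]\label{def:times}
\begin{enumerate}
\item A number $\tau>0$ is a Doeblin time if $\pi_jT^j_\tau\succeq\frac12\Theta^j_\tau$ for every $j$.
\item Let $a_j(t)=\|T_t^*(\1-\Pi_j)\|$ and $a(t)=\sum_ja_j(t)$. The absorption time is $\tabs=\inf\{t\ge0:a(t)\le1\}$.
\item Let $\eta_R$ be the contraction with initial states restricted to $\cM(R)$. The recurrent mixing time is $\trec=\inf\{t\ge0:\eta_R(t)\le1/2\}$.
\end{enumerate}
\end{definition}

The first condition concerns one term at a time. For faithful terms it is one half of the condition defining the completely positive return time of \cite{GJLL}. By Lemma \ref{lem:dom} with $S=\{j\}$, it holds for all large $\tau$, and in a local commuting system $\tau$ can be chosen depending only on ${\cal F}$. The number $a_j(t)$ is the largest probability of finding term $j$ outside its recurrent subspace at time $t$.

\section{Main Results}\label{sec:main}

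We begin with faithful terms. Here no tensor product structure is needed, and the bound depends on neither the dimension nor the number of terms.

\begin{theorem}[Bounded window for faithful commuting Liouvillians]\label{thm:faithful}
Let $\cL_1,\dots,\cL_n$ be commuting faithful Liouvillians with Doeblin time $\tau$. Then for all $t\ge0$ and all integers $m\ge1$,
\be\big(1-\eta(t)\big)\,\eta(t+m\tau)^2\le2^{2-m}\,\eta(t)~.\label{main1}\ee
Consequently, for $0<\delta<1/2$,
\be\tmix(\delta)-\tmix(1-\delta)\le\tau\,\big\lceil\log_2(4/\delta^3)\big\rceil~,\label{window}\ee
and a sequence of such systems has a cutoff whenever $\tmix(1/2)/\tau\to\infty$.
\end{theorem}

\begin{pf}
\emph{Step 1: a product rule.} Let $P_j^*(x)=x$, put $x_t=T_t^{j*}(x)$, and let $\sigma$ be a full-rank stationary state of $\cL_j$. By the Schwarz inequality, $t\mapsto\tr[\sigma x_t^\dagger x_t]$ is non-increasing. Since $x_{t_l}\to x$, it is constant. As $\sigma$ has full rank, the inequality $T_t^{j*}(x^\dagger x)\ge x_t^\dagger x_t$ is then an equality, and the same holds for $x^\dagger$. By Choi's theorem on multiplicative domains \cite{Choi}, $T_t^{j*}$ is multiplicative on $xy$ and on $yx$ for every $y$. The range of each $P_j^*$ is invariant under all $T_t^{k*}$, so we may apply the terms one after another. This gives
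\be T_t^*(xy)=T_t^*(x)\,T_t^*(y)\qquad\text{if every $P_j^*$ fixes at least one of $x,y$.}\label{product}\ee

\emph{Step 2: a random set of terms.} The map $M_j=2T_\tau^j-\Theta^j_\tau$ is a channel, and $M_jP_j=\Theta_\tau^j$. With $s=m\tau$ and $q=2^m$, it follows that $T^j_s=(1-\frac1q)\Theta_s^j+\frac1qM_j^m$. Multiplying over $j$ yields
\be T_s=\E\,\Phi_\Gamma~,\qquad\Phi_\Gamma:=\Theta_s^{\Gamma^c}\prod_{j\in\Gamma}M_j^m=\Phi_\Gamma P_{\Gamma^c}~,\label{random}\ee
where $\Gamma\subseteq[n]$ contains each $j$ independently with probability $1/q$.

\emph{Step 3: a variance bound.} For Hermitian $x$ put $V_t(x)=T_t^*(x^2)-T_t^*(x)^2$. This is an operator-valued quadratic form with $0\le V_t(x)\le\|x\|^2\1$. We claim that for Hermitian $f$,
\be V_t\big(T_s^*(f)\big)\le\frac{\|f\|^2}{q}\,\1\qquad\text{for all }t\ge0~.\label{variance}\ee
Give each $j$ one of $q$ colors, independently and uniformly, and let $\Gamma_1,\dots,\Gamma_q$ be the color classes. Put $g_i=\Phi_{\Gamma_i}^*(f)$ and $G=\frac1q\sum_ig_i$. Each $\Gamma_i$ has the law of $\Gamma$, so $\E G=T_s^*(f)$.

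The operator $g_i$ is fixed by $P_j^*$ for all $j\notin\Gamma_i$. Since the classes are disjoint, (\ref{product}) applies to $g_ig_{i'}$ whenever $i\ne i'$. All cross terms therefore cancel, and
\[V_t(G)=\frac1{q^2}\sum_iV_t(g_i)\le\frac{\|f\|^2}{q}\,\1~.\]
Finally, $\E V_t(G)-V_t(\E G)=\E V_t(G-\E G)\ge0$, which proves (\ref{variance}).

\emph{Step 4: a test at the earlier time.} Let $b=2\eta(t+s)$. By duality there is a Hermitian $f_0$ with $\|f_0\|\le1$ such that $T^*_{t+s}(\id-P^*)(f_0)$ has largest eigenvalue $b$. Let $\psi=\ket\psi\bra\psi$ be a corresponding eigenstate. Put $f=(\id-P^*)(f_0)$ and $g=T_s^*(f)$, so that $\|f\|\le2$ and $P^*(g)=0$.

Let $\mu$ and $\nu$ be the distributions of the observable $g$ in the states $T_t(\psi)$ and $\Theta_t(\psi)$. Since $T_t^*(g)\ket\psi=b\ket\psi$, the distribution $\mu$ has mean $b$ and variance $\bra\psi V_t(g)\ket\psi\le4/q$. The distribution $\nu$ has mean zero and, by (\ref{theta}), variance $\lim_l\bra\psi V_{t+t_l}(g)\ket\psi\le4/q$. Also $\sum_x|\mu(x)-\nu(x)|\le2\eta(t)$. The Cauchy--Schwarz inequality now gives
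\[b^2=\Big[\sum_x(\mu(x)-\nu(x))\big(x-\tfrac b2\big)\Big]^2\le2\eta(t)\sum_x(\mu(x)+\nu(x))\big(x-\tfrac b2\big)^2\le2\eta(t)\Big(\frac8q+\frac{b^2}2\Big)~.\]
This is (\ref{main1}). Taking $t=\tmix(1-\delta)$ gives (\ref{window}).
\end{pf}

For terms that are not faithful, the product rule (\ref{product}) fails. Our main theorem shows that locality compensates for this: the system has mixed shortly after both the absorption time and the recurrent mixing time have passed. The relevant time is the maximum of the two, and not their sum.

\begin{theorem}[Cutoff for local commuting Liouvillians]\label{thm:local}
Consider any sequence of local commuting systems with fixed ${\cal F}$ and $\Delta$ and with $n\to\infty$ terms. Let $t_*=\max\{\tabs,\trec\}$. Then $t_*$ is of exact order $\log n$, and for every fixed $0<\delta<1/2$,
\be t_*-O(1)~\le~\tmix(1-\delta)~\le~\tmix(\delta)~\le~t_*+O(\log\log n)~,\label{main2}\ee
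with constants depending only on ${\cal F}$, $\Delta$ and $\delta$. In particular, the sequence has a cutoff at times $t_*$.
\end{theorem}

\begin{pf}
Fix a Doeblin time $\tau$ depending only on ${\cal F}$. All constants below depend only on ${\cal F}$ and $\Delta$.

\emph{Step 1: the two time scales are sharp.} The restrictions of the $\cL_j$ to $\cM(R)$ commute and have Doeblin time $\tau$. They are faithful, because each $P_j$ fixes $P(\1)$, whose support is $R$. So Theorem \ref{thm:faithful} and the representation (\ref{random}) apply on $\cM(R)$. In particular, for $m\ge1$,
\be\eta_R(\trec+m\tau)\le2^{1-m/2}~,\qquad\eta_R(\trec-m\tau)\ge1-2^{4-m}\quad\text{if }\trec\ge m\tau~.\label{recsharp}\ee
The Doeblin condition also gives $T_\tau^{j*}(\Pi_j)\ge\frac12\1$. By Lemma \ref{lem:rec}(c) we get $T^{j*}_\tau(\1-\Pi_j)\le\frac12(\1-\Pi_j)$, while $T_t^{k*}(\1-\Pi_j)\le\1-\Pi_j$ for all $k$ and $t$. Hence $a$ is non-increasing and
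\be a(t+\tau)\le\tfrac12a(t)~.\label{abssharp}\ee
We have $a(0)\le n$, and (\ref{random}) gives $\eta_R(m\tau)\le{\rm Prob}(\Gamma\ne\emptyset)\le n2^{-m}$. Thus $t_*=O(\log n)$.

\emph{Step 2: lower bounds.} Let $N_j$ consist of $j$ and its neighbors. If $O_j$ acts on $X_j$, then $T_t^*(O_j)=T_t^{N_j*}(O_j)$, because the other terms can be applied first and leave $O_j$ fixed. A greedy coloring partitions $[n]$ into $\chi=(\Delta+1)^3$ classes within which distinct terms have distance at least four. For such a class $J$, the regions $X_j^+=\bigcup_{k\in N_j}X_k$, $j\in J$, are disjoint, and
\be T_t^*\Big(\prod_{j\in J}O_j\Big)=\prod_{j\in J}T_t^*(O_j)~,\label{indep}\ee
where the $j$-th factor acts on $X_j^+$. By (\ref{theta}), the same holds for $\Theta_t^*$.

Choose $J$ with $\sum_{j\in J}a_j(t)\ge a(t)/\chi$. Let $\rho$ be a product over the regions $X_j^+$ of top eigenstates of the operators $T_t^*(\1-\Pi_j)$, and arbitrary elsewhere. Then $\tr[\Pi_JT_t(\rho)]=\prod_{j\in J}(1-a_j(t))$, whereas $\tr[\Pi_J\Theta_t(\rho)]=1$. Therefore
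\[\eta(t)\ge\max\big\{\eta_R(t),\,1-e^{-a(t)/\chi}\big\}~.\]
By (\ref{abssharp}), $a(\tabs-m\tau)\ge2^m$ if $\tabs\ge m\tau$. Together with (\ref{recsharp}), this proves the first inequality in (\ref{main2}).

Next, since $P_j\neq\id$, there is a Hermitian $O_j$ on $X_j$ with $\|O_j\|=1$ and $P_j^*(O_j)=0$. The generator of $T_t^{N_j*}$ has norm at most a constant $C_0$, so $\|T_t^*(O_j)\|\ge e^{-C_0t}$. Choose the sign of $O_j$ so that this norm is an eigenvalue. Take a class with $|J|\ge n/\chi$, and let $\rho$ be a product of the corresponding eigenstates. By (\ref{indep}), the outcomes of the $O_j$, $j\in J$, are independent both in $T_t(\rho)$ and in $\Theta_t(\rho)$. Their means are at least $e^{-C_0t}$ in the first state and zero in the second. Chebyshev's inequality for their sum gives
\be\eta(t)\ge1-8\chi e^{2C_0t}/n~.\label{loglower}\ee
Hence $\tmix(1/2)=\Omega(\log n)$. Once the last inequality in (\ref{main2}) is proved, it follows that $t_*=\Omega(\log n)$.

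\emph{Step 3: reduction to a sparse set of terms.} Fix $t$ with $a(t)<1$. Let $s=m\tau$, and let $\Gamma$ contain each term independently with probability $p=2^{-m}$, where $m$ is chosen in Step 5. For a state $\rho$ put $Y=T_t(\id-P)(\rho)$ and $Y'=\pi_{[n]}(Y)$. Since $\1-\Pi_{[n]}\le\sum_j(\1-\Pi_j)$, inequality (\ref{gentle}) gives $\|Y-Y'\|_1\le2\sqrt{a(t)}$. Since $Y'\in\cM(R)$, the representation (\ref{random}) gives $\|T_s(Y')\|_1\le\E\|P_{\Gamma^c}(Y')\|_1$. Replacing $Y'$ by $Y$ on both sides, we obtain
\be\eta(t+s)\le\E\,\eta_\Gamma(t)+2\sqrt{a(t)}~,\qquad\eta_\Gamma(t):=\sup_\rho\tfrac12\|P_{\Gamma^c}T_t(\rho)-\Theta_t(\rho)\|_1~.\label{sparse}\ee

\emph{Step 4: the slow part of a cluster is a channel into its recurrent subspace.} For a connected set $S$ of terms, define
\[\Phi^S=T_t^SP_{\partial S}~,\qquad\ell_S=\|\Phi^{S*}(\1-\Pi_S)\|~.\]
Terms outside $S\cup\partial S$ leave $\1-\Pi_S$ fixed, and $T_t^SP_{S^c}=T_t\Theta_{-t}^{S^c}$. Hence $\Phi^{S*}(\1-\Pi_S)=\Theta_{-t}^{S^c*}T_t^*(\1-\Pi_S)$. Since $\Theta_{-t}^{S^c}$ is a channel,
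\be\ell_S\le\sum_{j\in S}a_j(t)<1~.\label{leak}\ee
Call a tuple ${\bf r}=(r_j)_{j\in S}$ \emph{slow} if $e^{-2|{\bf r}|t}>\ell_S$, and \emph{fast} otherwise. The zero tuple is slow. For $v\ge0$ put
\[\Psi_v^S=T_v^S\sum_{{\bf r}~{\rm slow}}Q_{\bf r}\,P_{\partial S}~.\]

We first show that $\Psi^S_v$ has range in $\cM(R_S)$. By Lemma \ref{lem:rec}(c), $\|(\Phi^{S*})^i(\1-\Pi_S)\|\le\ell_S^i$ for $i\ge1$. By (\ref{gentle}) and linearity, the sequence of maps
\[(\id-\pi_S)\,T^S_{it}\,P_{\partial S}\,Q_{\bf r}~,\qquad i=0,1,2,\dots,\]
is therefore $O(\ell_S^{i/2})$ as $i\to\infty$. Its matrix entries are finite linear combinations of terms $i^kz^i$ with $|z|=e^{-|{\bf r}|t}$. Such a combination is $o(e^{-|{\bf r}|ti})$ only if it vanishes identically. So for slow ${\bf r}$ the sequence vanishes, and the case $i=0$ shows that $Q_{\bf r}P_{\partial S}$ has range in $\cM(R_S)$. The same then holds for $\Psi_v^S$.

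Thus $\Psi^S_v=\pi_S\Psi^S_v$, and Lemma \ref{lem:dom} applies to each summand. There are constants $C_1\ge1$ and $c_1>0$ such that
\[\sum_{{\bf r}\ne0}w_{\bf r}(v)\le(1+C_1e^{-c_1v})^{|S|}-1~.\]
Set $K=\lceil\log n\rceil$ and $u=c_1^{-1}\log(3C_1K)$. For $|S|\le K$ and $v\ge u$, the right side is at most $e^{1/3}-1<1/2$, so
\be\Psi_v^S\succeq\tfrac12\,\Theta_v^SP_{\partial S}\succeq0~.\label{slowcp}\ee
Moreover $P_S\Psi_v^S=\Theta_v^SP_{\partial S}$, so $\Psi_v^S$ preserves the trace. It is therefore a channel.

Assume from now on that $t\ge u$. The difference $\pi_S\Phi^S-\Psi_t^S$ is the sum of $\pi_ST_t^SQ_{\bf r}P_{\partial S}$ over the fast tuples, each of which satisfies $e^{-|{\bf r}|t}\le\sqrt{\ell_S}$. Hence $\sum_{{\bf r}~{\rm fast}}w_{\bf r}(t)\le B^{|S|}\sqrt{\ell_S}$, where $B=C_2(1+t)^D\ge1$ for suitable constants $C_2$ and $D$. For $|S|\le K$, Lemma \ref{lem:dom} and (\ref{slowcp}) give
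\be-\epsilon_S\Psi_t^S\preceq\pi_S\Phi^S-\Psi^S_t\preceq\epsilon_S\Psi_t^S~,\qquad\epsilon_S=2B^{|S|}\sqrt{\ell_S}~.\label{fast}\ee

\emph{Step 5: combining the clusters.} Suppose that all connected components $S_1,S_2,\dots$ of $\Gamma$ have size at most $K$. Since $\partial S_i\subseteq\Gamma^c$, we have $P_{\Gamma^c}T_t=\Theta_t^{\Gamma^c}\prod_i\Phi^{S_i}$. Replacing each $\Phi^{S_i}$ by $\Psi_t^{S_i}$ turns this channel into $T_{t-u}\Psi$, where
\[\Psi:=\Theta_u^{\Gamma^c}\prod_i\Psi_u^{S_i}~.\]
By (\ref{fast}) and Lemma \ref{lem:comp} below, the replacement changes any output state by at most $(\sum_i5B^{2|S_i|}\ell_{S_i})^{1/2}$ in trace distance.

The factors of $\Psi$ are commuting channels with ranges in $\cM(R_{\Gamma^c})$ and $\cM(R_{S_i})$, respectively. So $\Psi$ maps every state to a state on $R$. Also $P\Psi=\Theta_u$, and therefore $T_{t-u}\Psi-\Theta_t=T_{t-u}(\id-P)\Psi$. We conclude that
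\be\eta_\Gamma(t)\le\eta_R(t-u)+\Big(\sum_i5B^{2|S_i|}\ell_{S_i}\Big)^{1/2}~.\label{good}\ee

At most $\Delta^{2k}$ connected sets of size $k$ contain a given term, since each is traced out by a walk around a spanning tree. Choose the least $m$ with $p=2^{-m}\le1/(10\Delta^2B^2)$, so that $s=O(\log(2+t))$. The probability that $\Gamma$ has a component larger than $K$ is then at most $n(\Delta^2p)^K\le1/n$. By (\ref{leak}),
\[\E\sum_i5B^{2|S_i|}\ell_{S_i}\le5\sum_ja_j(t)\sum_{k\ge1}(\Delta^2B^2p)^k\le a(t)~.\]
Combining (\ref{sparse}), (\ref{good}) and Jensen's inequality gives
\be\eta(t+s)\le\eta_R(t-u)+3\sqrt{a(t)}+\frac1n~.\label{key}\ee

Finally take $t=t_*+u+m'\tau$ with a fixed integer $m'\ge1$. Then $t\ge u$ and $a(t)\le2^{-m'}<1$, as required above. By (\ref{recsharp}), the right side of (\ref{key}) is at most $5\cdot2^{-m'/2}+1/n$. This is below $\delta$ for suitable $m'=m'(\delta)$ and all large $n$. Since $t=O(\log n)$, both $u$ and $s$ are $O(\log\log n)$, which proves the last inequality in (\ref{main2}).
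\end{pf}

The hypotheses of both theorems are unaffected by adding a reference system on which no term acts. The theorems therefore also hold in the diamond norm, with $\trec$ computed in that norm.

\medskip

It remains to prove the lemma used in Step 5. Its point is that the errors $\epsilon_i$ add in square. The triangle inequality would add them linearly, at the price of a factor two in time.

\begin{lemma}[Distance between compositions of channels]\label{lem:comp}
For $i=1,\dots,N$, let $\Phi_i,\Psi_i$ be channels on $\cM(\cH)$ and let $E_i$ be a projection. Suppose that $\Psi_i$ has range in $\cM(E_i\cH)$, that $\|\Phi_i^*(\1-E_i)\|\le\ell_i$, and that
\[-\epsilon_i\Psi_i\preceq E_i\Phi_i(\cdot)E_i-\Psi_i\preceq\epsilon_i\Psi_i~.\]
Then for every state $\rho$,
\[\tfrac12\|\Phi_N\cdots\Phi_1(\rho)-\Psi_N\cdots\Psi_1(\rho)\|_1\le\Big(\sum_i(\epsilon_i^2+\ell_i)\Big)^{1/2}~.\]
\end{lemma}

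\begin{pf}
Consider one index $i$ and drop it from the notation. Let $W$ be a minimal Stinespring isometry of $\Psi$. By the Radon--Nikodym theorem \cite[Theorem 1.4.2]{Arveson}, the map $Z\mapsto\tr_{\rm env}[(\1\otimes Z)W(\cdot)W^\dagger]$ is an order isomorphism from the positive operators on the environment onto the completely positive maps dominated by a multiple of $\Psi$. So $E\Phi(\cdot)E$ corresponds to some $Z\ge0$ with $\|\1-Z\|\le\epsilon$, and hence $\|\1-\sqrt Z\|\le\epsilon$.

Let $V$ be a Stinespring isometry of $\Phi$. The operators $EV$ and $\sqrt ZW$ dilate the same completely positive map. After embedding both environments in a common one and applying a unitary of that environment to $V$, we may assume $EV=\sqrt ZW$. Since $EW=W$, we get $W^\dagger V=W^\dagger\sqrt ZW$. Also $W^\dagger ZW=\Phi^*(E)$. Therefore
\[2(\1-W^\dagger V)=W^\dagger(\1-\sqrt Z)^2W+\Phi^*(\1-E)~,\]
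and $\|\1-W^\dagger V\|\le(\epsilon^2+\ell)/2$.

This quantity is subadditive under composition with fresh environments, because
\[\1-W_1^\dagger W_2^\dagger V_2V_1=(\1-W_1^\dagger V_1)+W_1^\dagger(\1-W_2^\dagger V_2)V_1~.\]
The isometries $V,W$ of the two full compositions thus satisfy $\|V-W\|^2\le2\|\1-W^\dagger V\|\le\sum_i(\epsilon_i^2+\ell_i)$. The claim follows from $\frac12\|V\rho V^\dagger-W\rho W^\dagger\|_1\le\|V-W\|$.
\end{pf}

\section{Examples and Applications}\label{sec:ex}

\subsection{Pauli--Lindblad Noise}

For a Pauli string $U$ let $\cD[U](\rho)=U\rho U-\rho$. Any two such maps commute, even when the strings anticommute. The term $\gamma_j\cD[U_j]$ is faithful and generates $T_t^j=e^{-2\gamma_jt}\id+(1-e^{-2\gamma_jt})P_j$. If all $\gamma_j\ge\gamma>0$, then $\tau=\log(2)/2\gamma$ is a Doeblin time. For any collection of Pauli strings, Theorem \ref{thm:faithful} gives
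\[\tmix(\delta)-\tmix(1-\delta)\le\frac3{2\gamma}\log\frac2\delta~.\]
Suppose the model is sparse, in the sense that the rates are also bounded above and each of the $n$ non-identity strings overlaps a bounded number of others. Then the derivation of (\ref{loglower}) applies. Every such model therefore has a cutoff at a time of order $\log n$, with a bounded window.

\subsection{Entangled Inputs Can Double the Cutoff Time}

Kastoryano, Reeb and Wolf asked, for primitive tensor powers, whether an entangled encoding can prolong the storage of classical information. For tensor powers it cannot at leading order (Subsection C). For primitive local commuting systems it can.

Take a chain of $N$ qubits with Pauli operators $X_j,Y_j,Z_j$. Put $Z_0=Z_{N+1}=\1$ and $K_j=Z_{j-1}X_jZ_{j+1}$, and let
\be\cL=\sum_{j=0}^N\cD[Z_jZ_{j+1}]+2\sum_{j=1}^N\cD[K_j]~.\label{chain}\ee

\begin{proposition}[Entangled versus separable inputs]\label{prop:ent}
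The Liouvillian (\ref{chain}) is primitive, with gap $\bar\lambda=4$. It has a cutoff at $\log(N)/\bar\lambda$. With initial states restricted to be fully separable, it has a cutoff at $\log(N)/2\bar\lambda$.
\end{proposition}

\begin{pf}
Up to phases, the operators $W_{A,B}=\prod_{j\in A}K_j\prod_{j\in B}Z_j$ with $A,B\subseteq[N]$ run through all Pauli strings. Let $c(A)$ be the number of maximal intervals of $A$. Counting anticommuting terms gives $\cL(W_{A,B})=-4(c(A)+|B|)W_{A,B}$. This proves primitivity and gives the gap. With $\theta=e^{-8t}$, the Cauchy--Schwarz inequality yields
\be\|T_t(\rho)-2^{-N}\1\|_1^2\le\sum_{(A,B)\ne(\emptyset,\emptyset)}|\tr[\rho W_{A,B}]|^2\,\theta^{c(A)+|B|}~.\label{pauli}\ee

There are $\binom{N+1}{2c}$ sets $A$ with $c$ intervals. So for any $\rho$ the sum is at most $(1+\sqrt\theta)^{N+1}(1+\theta)^N-1$, which tends to zero if $Ne^{-4t}\to0$.

For the converse, start in the cluster state, on which all $K_j=1$. The channel $T_t$ applies each $Z_jZ_{j+1}$ independently with probability $(1-e^{-2t})/2$. Put $e_j=-1$ if it is applied and $e_j=1$ otherwise. Measuring $K_j$ gives $e_{j-1}e_j$, and these outcomes determine $|\sum_{j=0}^Ne_j|$. In probability, this statistic is $(N+1)e^{-2t}+O(\sqrt N)$ at time $t$ and $O(\sqrt N)$ in the stationary state. Hence $\eta(t)\to1$ if $Ne^{-4t}\to\infty$.

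For separable inputs it suffices, by convexity, to treat product states. Let $x_l,y_l$ be the expectations of $X_l,Y_l$. On a site $l\in A$, the string $W_{A,B}$ acts as $Y$ if an odd number of the conditions $l-1\in A$, $l+1\in A$, $l\in B$ hold, and as $X$ otherwise. Thus $|\tr[\rho W_{A,B}]|^2$ is at most a product over $l\in A$ of factors $x_l^2$ or $y_l^2$.

Fix $B$ and the left endpoints of the intervals of $A$, and consider the interval starting at $i$. Let $\alpha_l$ be the factor at $l$ if the interval continues past $l$, and $\beta_l$ the factor if it ends at $l$. Then $\alpha_l+\beta_l=x_l^2+y_l^2\le1$. The sum over the right endpoint is therefore at most $\sum_{j\ge i}\alpha_i\cdots\alpha_{j-1}\beta_j\le1$. Summing over $B$ and the left endpoints bounds (\ref{pauli}) by $(1+\theta)^{2N}-1$, which tends to zero if $Ne^{-8t}\to0$.

Conversely, for the initial state $\ket{0\dots0}$ the outcomes of the $Z_j$ are independent with mean $e^{-4t}$. Their sum distinguishes the state from stationarity if $Ne^{-8t}\to\infty$.
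\end{pf}

\subsection{Tensor Powers and Dark Subspaces}

For tensor powers, both time scales can be computed. Consider a single-site Liouvillian $\cL_0$ that has a decaying mode, and let $\Pi$ project onto its recurrent subspace. Define the escape rate $\gamma=-\lim_{t\to\infty}t^{-1}\log\|e^{t\cL_0^*}(\1-\Pi)\|$. The limit exists because the norm is submultiplicative in $t$, by Lemma \ref{lem:rec}(c). Let $\lambda_R$ be the gap of $\cL_0$ on its recurrent subspace. Either rate is infinite if the corresponding modes are absent.

By definition, $\tabs/\log n\to1/\gamma$. Apply Lemmas \ref{lem:dom} and \ref{lem:comp} on $\cM(R)$, with $\Phi_j=T^j_t$, $\Psi_j=\Theta_t^j$ and $E_j=\1$. They give $\eta_R(t)\le C\sqrt n\,(1+t)^De^{-\lambda_Rt}$. The lower bound of \cite[Theorem 7]{KRW}, applied on $R$, states that $\eta_R(c\log(n)/2\lambda_R)\to1$ for $c<1$. Thus $\trec/\log n\to1/2\lambda_R$, and Theorem \ref{thm:local} places the cutoff at
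\[t_n=\frac{\log n}{\min\{\gamma,\,2\lambda_R\}}~.\]
For primitive $\cL_0$ this is $\log(n)/2\bar\lambda$, the value found in \cite{KRW} for separable inputs.

In dissipative state preparation, $R$ is typically a dark subspace, meaning that $P=\id$ on $\cM(R)$. Then $T_t(\id-P)=(\id-P)(\id-\pi_{[n]})T_t$. For any local commuting system of this kind, (\ref{gentle}) and Step 2 of the proof of Theorem \ref{thm:local} give
\[1-e^{-a(t)/\chi}\le\eta(t)\le2\sqrt{a(t)}~.\]
By (\ref{abssharp}), the cutoff occurs at $\tabs$ with a bounded window. Each summand of $a(t)$ involves only one term and its neighbors.

\subsection{Limits of the Theorems}

The error term $O(\log\log n)$ in (\ref{main2}) cannot be reduced. On two qubits let $\cL_0(\rho)=F\rho F^\dagger+G\rho+\rho G^\dagger$, where
\[F=\1\otimes Z+2\ket0\bra1\otimes X~,\qquad G=-\tfrac12\1-2\ket0\bra1\otimes ZX-2\ket1\bra1\otimes\1~.\]
This is a Liouvillian because $G+G^\dagger=-F^\dagger F$. It satisfies $\cL_0^*(\ket1\bra1\otimes\1)=-4\ket1\bra1\otimes\1$, and it acts as $\cD[Z]$ on its recurrent subspace $\ket0\otimes\mathbb{C}^2$. For $n$ copies we thus have $a(t)=ne^{-4t}$, and Lemma \ref{lem:comp} gives $\eta_R(t)\le\sqrt ne^{-2t}$. Hence $t_*=\frac14\log n+O(1)$. On the other hand,
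\[e^{t\cL_0}(\ket0\bra1\otimes\1)=e^{-2t}\big(\ket0\bra1\otimes\1+4t\,\ket0\bra0\otimes ZX\big)~,\]
so one copy has contraction at least $cte^{-2t}$ for some $c>0$. States at trace distance $d$ have $n$-th tensor powers at distance at least $1-e^{-nd^2/2}$ \cite[Lemma 8]{KRW}. It follows that $\tmix(1/2)\ge t_*+\frac12\log\log n-O(1)$.

Finally, commutativity alone does not suffice.

\begin{proposition}[No pre-cutoff without locality or faithfulness]\label{prop:counter}
For $n\ge3$ there are commuting Liouvillians $\cL_1,\dots,\cL_n$ with Doeblin time $\log2$, whose sum has a unique stationary state, such that $\eta(c\log n)\to e^{-c}$ for every $0<c<1$. This sequence has no pre-cutoff.
\end{proposition}

\begin{pf}
We realize with commuting terms the classical device of destroying a cutoff by a rare jump to equilibrium (see e.g.\ \cite{PS}). Let $\cH$ have an orthonormal basis indexed by the subsets of $[n]$, and put $\alpha=1/\log n\le1$. Let $P_j$ measure the subset $S$ and keep it if $j\notin S$. If $j\in S$, let it output $S\setminus\{j\}$ with probability $(1-1/|S|)^\alpha$, and $\emptyset$ otherwise.

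Applying the $P_j$ with $j\in J$, in any order and with any repetitions, sends $S\ne\emptyset$ to $S\setminus J$ with probability $(|S\setminus J|/|S|)^\alpha$, and to $\emptyset$ otherwise. So the $P_j$ are commuting idempotent channels. The terms $\cL_j=P_j-\id$ generate $T^j_t=e^{-t}\id+(1-e^{-t})P_j$. They have Doeblin time $\log2$, and every state converges to $\ket\emptyset\bra\emptyset$.

From $\ket S$ with $S\neq\emptyset$, the distance at time $t$ is $\E(b/|S|)^\alpha$, where $b$ is binomial with parameters $|S|$ and $e^{-t}$. By Jensen's inequality this is at most $e^{-\alpha t}$. Initial coherences contribute at most $e^{-nt}$, so $\eta(t)\le e^{-\alpha t}+e^{-nt}$. For $S=[n]$ and $t=c\log n$ with $c<1$, we have $b/n^{1-c}\to1$ in probability, so the distance tends to $e^{-c}$.

Thus $\eta\to1$ is possible only at times $o(\log n)$, while $\eta\to0$ requires times at least $(1-o(1))\log n$.
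\end{pf}

\section{Conclusion}\label{sec:concl}

We have shown that every local commuting system has a trace-norm cutoff. It occurs at the later of two times: the time to enter the recurrent subspace and the time to mix inside it. For faithful terms the window is bounded by a time scale of the individual terms, and locality plays no role. Without either hypothesis, even pre-cutoff can fail.

Two questions remain open. We do not know whether the window in Theorem \ref{thm:local} is always bounded, since the first example in Section \ref{sec:ex}\,D only shows that it can lie at a distance of order $\log\log n$ from $t_*$. We also have no closed formula for $\trec$ in interacting systems. Proposition \ref{prop:ent} shows that such a formula must involve more than the gap and the number of terms.

\appendix

\section{Proof of Lemma \ref{lem:rec}}\label{app:a}

\begin{pf}
(a) Apply (\ref{structure}) to $\cL_j$. Both summands are completely positive. The first has Kraus operators $\sqrt{\sigma_{i,b}}\,(\1\otimes\ket b\bra{b'})\,p_i$, where $\sigma_{i,b}>0$ and $\ket b$ are the eigenvalues and eigenvectors of $\sigma_i$. Hence $\Pi_j=\sum_\mu c_\mu K_\mu$ is a linear combination of Kraus operators $K_\mu$ of $P_j$. The Cauchy--Schwarz inequality gives $\pi_j\preceq(\sum_\mu|c_\mu|^2)P_j$.

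(b) We have $T_t^kP_j(\1)=P_jT_t^k(\1)\le\|T_t^k(\1)\|\,P_j(\1)$. So $\cM(\Pi_j\cH)$ is invariant under $T^k_t$, and hence under $\cL_k$ and $P_k$. By (a), $\Pi_k\Pi_j\Pi_k\le\kappa_kP_k(\Pi_j)$, and the right side is supported on $\Pi_j\cH$. Therefore $(\1-\Pi_j)\Pi_k\Pi_j=0$, which means that $\Pi_j$ and $\Pi_k$ commute.

The space $\cM(R_S)$ is an intersection of invariant spaces and is thus invariant. The operator $P_S(\1)$ lies in the range of each $P_j$ with $j\in S$, so it is supported in $R_S$. Conversely, (a) gives $\Pi_S=\pi_S(\1)\le(\prod_{j\in S}\kappa_j)P_S(\1)$.

(c) The operator $\Phi^*(\1-\Pi_S)$ is positive and has zero expectation in every state on $R_S$. It is therefore supported on $R_S^\perp$.
\end{pf}

\section{Proof of Lemma \ref{lem:dom}}\label{app:b}

\begin{pf}
We may assume that all $r_j>0$. Indeed, let $S_0=\{j\in S:r_j=0\}$. Then (\ref{dom}) for $S$ follows from (\ref{dom}) for $S\setminus S_0$ by composing with $\pi_{S_0}$ on the left and with $\Theta_t^{S_0}$ on the right.

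We first describe the asymptotic rotations. Apply (\ref{structure}) to $\sum_{j\in S}\cL_j$. The range of $P_S$ is $\bigoplus_i\cM({\cal A}_i)\otimes\sigma_i$, which we identify with $\bigoplus_i\cM({\cal A}_i)$. For $j\in S$, the maps $\Theta_v^j$ with $v\in\mathbb{R}$ restrict to a continuous group of channels on this space. Their duals are unital completely positive maps with completely positive inverses, hence $*$-automorphisms. So the group acts as $X\mapsto e^{-ivh_j}Xe^{ivh_j}$ for a Hermitian operator $h_j=\bigoplus_ih_{j,i}\otimes\1$.

Shift each $h_{j,i}$ so that its smallest eigenvalue is zero, and set $h_j=0$ on $R_S^\perp$. Then every eigenvalue of $h_j$ lies in the finite set
\[\Omega_j=\{\omega\in\mathbb{R}:-i\omega\text{ is an eigenvalue of }\cL_j\}~.\]

For ${\bf v}\in\mathbb{R}^S$, let ${\cal U}_{\bf v}$ be the product, in a fixed order, of the conjugations by $e^{-iv_jh_j}$, and let $\Theta_{\bf v}=\prod_j\Theta^j_{v_j}$. The map ${\cal U}_{\bf v}$ commutes with $\pi_S$, and (\ref{structure}) shows that $P_S\,{\cal U}_{\bf v}^{\pm1}\pi_S=\Theta_{\pm{\bf v}}\pi_S$.

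Fix $t$ and put ${\bf t}=(t,\dots,t)$. For ${\bf v}\in[0,\infty)^S$ define
\[T_{\bf v}=\prod_{j\in S}T^j_{v_j}~,\qquad F({\bf v})={\cal U}_{\bf t}\,{\cal U}_{\bf v}^{-1}\pi_ST_{\bf v}~.\]
Let $\kappa_S=\prod_{j\in S}\kappa_j$. Using $\pi_S\preceq\kappa_SP_S$ twice, we find
\be0\preceq F({\bf v})=\pi_SF({\bf v})\preceq\kappa_SP_SF({\bf v})=\kappa_S\Theta_{{\bf t}-{\bf v}}\pi_ST_{\bf v}\preceq\kappa_S^2\,\Theta_t^S~.\label{Fbound}\ee

We now extract the desired mode from $F$ by interpolation. Let $D_j+1$ be the size of the largest Jordan block of $\cL_j$. Let ${\cal E}_j$ be the span of the functions
\[v\mapsto v^ke^{(\lambda+i(\omega-\omega'))v}~,\]
where $\lambda$ is an eigenvalue of $\cL_j$, $\omega,\omega'\in\Omega_j$ and $0\le k\le D_j$. This space is finite-dimensional, is closed under complex conjugation, and depends only on $\cL_j$. As functions of ${\bf v}$, the matrix entries of $F$ lie in $\bigotimes_{j\in S}{\cal E}_j$.

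Let $\varphi_j$ be the linear functional on ${\cal E}_j$ that keeps the terms with ${\rm Re}\,\lambda=-r_j$ and evaluates them at $v=t$. Then
\be\Big(\bigotimes_{j\in S}\varphi_j\Big)(F)={\cal U}_{\bf t}\,{\cal U}_{\bf t}^{-1}\pi_ST_t^SQ_{\bf r}=\pi_ST_t^SQ_{\bf r}~.\label{extract}\ee

Fix finitely many points $v_{j,l}\ge0$ whose evaluation functionals form a basis of the dual of ${\cal E}_j$. Let $e_{j,l}\in{\cal E}_j$ be the dual basis, which consists of real functions. Then $\varphi_j(f)=\sum_l\varphi_j(e_{j,l})f(v_{j,l})$ for all $f\in{\cal E}_j$. The coefficients are real and satisfy
\[\sum_l|\varphi_j(e_{j,l})|\le C_j'(1+t)^{D_j}e^{-r_jt}~,\]
with $C_j'$ depending only on ${\cal E}_j$.

By (\ref{extract}), the map $\pi_ST_t^SQ_{\bf r}$ is thus a real linear combination of maps $F({\bf v})$. The absolute values of its coefficients sum to at most $\prod_jC_j'(1+t)^{D_j}e^{-r_jt}$. Now (\ref{Fbound}) gives (\ref{dom}) with $C_j=\kappa_j^2C_j'$. The space ${\cal E}_j$ and the inequality $\pi_j\preceq\kappa_jP_j$ are unaffected by a change of basis or by additional sites, which proves the last assertion.
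\end{pf}

\end{document}
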